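# A short proof of extension preservation on strongly flip-flat classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eleftheriadis proved that the Łoś–Tarski theorem holds on hereditary, strongly flip-flat graph classes that contain the appropriate flip-sums. We give a short proof of this theorem from Gaifman's theorem and one greedy choice. The argument also reproves the theorem of Atserias, Dawar and Grohe on wide classes. For first-order sentences, it saves one exponential in the bound of Harwath, Heimberg and Schweikardt on minimal models of bounded degree.

## 1. Introduction

Graphs are finite and simple. A class is *hereditary* if it is closed under isomorphism and induced substructures. A sentence $\varphi$ is *preserved under extensions* on a class $\mathcal C$ if, whenever $G,H\in\mathcal C$ and $G$ is an induced substructure of $H$, $G\models\varphi$ implies $H\models\varphi$. A set is *$r$-independent* if its elements are pairwise at distance greater than $r$.

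A *$k$-partition* of a graph $G$ is a map $P\colon V(G)\to[k]$. A *$k$-flip* is a symmetric set $F\subseteq[k]^2$. Together they define two graphs.

- The graph $G\triangle_F P$ arises from $G$ by toggling the adjacency of all distinct $u,v$ with $(P(u),P(v))\in F$.
- The *flip-sum* $G\star_{(F,P)}G$ consists of two disjoint copies of $G$, where $u$ in one copy is joined to $v$ in the other exactly when $(P(u),P(v))\in F$.

**Theorem 1** (Eleftheriadis [3, Section 4]). *Let $\mathcal C$ be a hereditary class of graphs. Suppose there are $k\in\mathbb N$ and functions $f_r\colon\mathbb N\to\mathbb N$ such that, for all $r$ and $m$, every $G\in\mathcal C$ with at least $f_r(m)$ vertices has a $k$-partition $P$ and a $k$-flip $F$ for which*

1. *$G\triangle_F P$ has an $r$-independent set of size $m$, and*
2. *$G\star_{(F,P)}G\in\mathcal C$.*

*Then every first-order sentence preserved under extensions on $\mathcal C$ is equivalent on $\mathcal C$ to an existential sentence.*

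### Previous proofs

The proof in [3] is, to my knowledge, the only one in the literature. It adapts the proof of Atserias, Dawar and Grohe for wide classes [1, Theorem 4.3]. It first uses a covering lemma to classify the monadic second-order (MSO) types of large neighbourhoods as rare or frequent. It then runs an induction, with five invariants, through the disjuncts of a Gaifman normal form. Each round applies preservation, relocates the witnesses of the positive conjuncts, and either finds a smaller model or rules out one disjunct.

There are two related arguments for classes closed under disjoint unions. Lopez [6] generalises the proof in [1] to show that, on hereditary classes of this kind, preserved sentences are equivalent to existential local sentences. Harwath, Heimberg and Schweikardt [5] treat bounded degree, using Hanf locality and an induction that alternates between substructures and disjoint extensions.

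### What is new

The contribution is a direct proof of Lemma 2 below, from which Theorem 1 follows at once. For each basic local sentence, we consider all elements that are witnesses for it in *some* induced substructure.

- If these potential witnesses lie in a few balls, we leave their neighbourhoods untouched. Then no deletion elsewhere can create or destroy a witness.
- Otherwise, we cut out enough actual witnesses to make the sentence true.

This settles all the sentences simultaneously, whether they occur positively or negatively. The proof needs no types, no quantifier-rank estimates, no induction over disjuncts and no relocation of witnesses. Preservation is applied just once to shrink a model. The bounds are polynomial in the number, radii and widths of the basic local sentences, whereas those in [3] grow with the number of local MSO types.

Several ideas are inherited from [1, 3]: comparing a substructure with a disjoint extension, separating rare from frequent behaviour by growing balls, and cutting out witnesses. Being a potential witness appears there as an MSO formula inside the inductive step. Here it is the only property we classify, which is what removes that induction. The translation through a flip in Section 4 is from [3].

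The only result quoted in the proof of Theorem 1 is Gaifman's theorem, which [3] also uses.

## 2. Locality

Structures are finite and have a finite relational signature. For Theorem 1, vertex-coloured graphs suffice. We write $B[X]$ for the substructure induced on $X$, and $+$ for disjoint union, where empty summands are allowed. Distances are measured in the Gaifman graph. The set of elements within distance $\rho$ of $X$ in $B$ is $N^B_\rho(X)$, and $N^B_\rho(v)$ is the *$\rho$-ball* of $v$.

A *basic local sentence* $\chi$ is given by a radius $\rho\ge0$, a width $s\ge1$ and a first-order formula $\psi(x)$. Call $v$ a *witness for $\chi$ in $B$* if
$$B[N^B_\rho(v)]\models\psi(v).$$
The sentence $\chi$ says that there are $s$ witnesses with pairwise disjoint $\rho$-balls, that is, at pairwise distance greater than $2\rho$.

**Gaifman's theorem** ([4]; see [2, Theorem 2.5.1]). *Every first-order sentence is equivalent to a Boolean combination of basic local sentences.*

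The balls and witnesses of a disjoint union are those of its summands. We also use the following observation.

> $(\ast)$ If $N^B_\rho(v)\subseteq X\subseteq B$, then $v$ has the same $\rho$-ball in $B[X]$ as in $B$. Hence $v$ is a witness for $\chi$ in $B[X]$ if and only if it is one in $B$.

Indeed, every edge or tuple used by a path of length at most $\rho$ from $v$ lies inside $N^B_\rho(v)$.

## 3. The key lemma

**Lemma 2.** *Let $\chi_1,\dots,\chi_t$ be basic local sentences with radii $\rho_i\le\rho$ and widths $s_i$. Put*
$$s=s_1+\dots+s_t,\qquad d=2\rho+1,\qquad M=(t+1)s,\qquad R=td+\rho .$$
*Then every structure $A$ has subsets $S$ and $T$ such that*

*(a) $T$ is covered by at most $M$ balls of $A$ of radius $R$;*

*(b) $A[T]$ and $A+A[S]$ agree on each of $\chi_1,\dots,\chi_t$.*

**Proof.** Distances and neighbourhoods refer to $A$ unless stated otherwise. Let
$$Z_i=\{v\in A : v\text{ is a witness for }\chi_i\text{ in some induced substructure of }A\},$$
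and write $Z_I=\bigcup_{i\in I}Z_i$ for $I\subseteq[t]$. Call $I$ *rare* if
$$Z_I\subseteq N_{d|I|}(D)\quad\text{for some }D\subseteq A\text{ with }|D|\le s|I|.$$
The empty set is rare. Fix an inclusion-maximal rare set $I$ and a corresponding $D$.

*The greedy choice.* For each $j\notin I$ choose $s_j$ points of $Z_j$. Choose the points one at a time, each at distance greater than $d$ from $Z_I$ and from all points chosen before.

This is always possible. Suppose we were stuck at index $j$, having chosen a set $Y$ so far. Then $|Y|\le s$ and
$$Z_{I\cup\{j\}}\subseteq N_d(Z_I\cup Y)\subseteq N_{d(|I|+1)}(D\cup Y).$$
So $I\cup\{j\}$ would be rare, contrary to maximality.

*The sets $S$ and $T$.* Let $Y$ now be the set of all chosen points. If $y\in Y$ was chosen for $j$, take an induced substructure in which $y$ is a witness for $\chi_j$, and let $X_y$ be the $\rho_j$-ball of $y$ in that substructure. Then $X_y\subseteq N_\rho(y)$, and by $(\ast)$, $y$ is a witness for $\chi_j$ in $A[X_y]$. Put
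$$K=N_\rho(Z_I),\qquad S=\bigcup_{y\in Y}X_y,\qquad T=K\cup S.$$
We have $T\subseteq N_R(D\cup Y)$ and $|D\cup Y|\le M$, which proves (a).

Since $d=2\rho+1$, the sets $K$ and $X_y$ $(y\in Y)$ are pairwise at distance greater than $1$. Therefore
$$A[T]=A[K]+A[S]\qquad\text{and}\qquad A[S]=\sum_{y\in Y}A[X_y].$$
To prove (b), we compare $A[K]+A[S]$ with $A+A[S]$.

*Sentences $\chi_j$ with $j\notin I$.* Both structures have $s_j$ summands $A[X_y]$ that each contain a witness for $\chi_j$. So both satisfy $\chi_j$.

*Sentences $\chi_i$ with $i\in I$.* By definition, $Z_i$ contains every witness for $\chi_i$ in $A$, in $A[K]$ and in $A[S]$. As $S$ is disjoint from $K\supseteq Z_i$, there is no witness in $A[S]$. Every $v\in Z_i$ has $N_\rho(v)\subseteq K$. So by $(\ast)$, $A[K]$ and $A$ have the same witnesses for $\chi_i$, with the same $\rho_i$-balls. Hence $A[K]+A[S]$ and $A+A[S]$ agree on $\chi_i$. ∎

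## 4. Proof of Theorem 1

Let $\varphi$ be preserved under extensions on $\mathcal C$.

View a graph $H$ with a $k$-partition $P$ as a structure $B=(H,P)$ with unary predicates $P_1,\dots,P_k$. For a $k$-flip $F$, write $F(B)$ for the graph $H\triangle_F P$. Clearly $F(B[X])=F(B)[X]$. Let $\varphi_F$ arise from $\varphi$ by replacing each atom $E(x,y)$ with
$$x\ne y\ \wedge\ \Big(E(x,y)\ \text{ xor }\bigvee_{(a,b)\in F}\big(P_a(x)\wedge P_b(y)\big)\Big).$$
Then $B\models\varphi_F$ if and only if $F(B)\models\varphi$.

There are finitely many $k$-flips. By Gaifman's theorem, there is therefore one list $\chi_1,\dots,\chi_t$ of basic local sentences such that every $\varphi_F$ is equivalent to a Boolean combination of them. We include $\exists x\,(x=x)$ in the list, so that the set $T$ below is nonempty. Take $M$ and $R$ from Lemma 2, and put $n=f_{2R}(M+1)$.

**Claim.** *Every model $G\in\mathcal C$ of $\varphi$ with at least $n$ vertices has a proper induced subgraph satisfying $\varphi$.*

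Take $P$ and $F$ from the hypothesis with $r=2R$ and $m=M+1$. Let $A=(G\triangle_F P,\,P)$. By the definitions,
$$F(A)=G\qquad\text{and}\qquad F(A+A)=G\star_{(F,P)}G\in\mathcal C.$$
Apply Lemma 2 to $A$ to obtain $S$ and $T$.

The graph $F(A+A[S])$ is an induced subgraph of $F(A+A)$, so it lies in $\mathcal C$. It contains $G$ as an induced subgraph, so it satisfies $\varphi$. Thus $A+A[S]\models\varphi_F$. By (b), $A[T]\models\varphi_F$, which means that $G[T]\models\varphi$.

The structure $A$ has a $2R$-independent set of size $M+1$, and a ball of radius $R$ contains at most one of its points. By (a), $T\ne V(G)$. This proves the claim.

By the claim and heredity, every model of $\varphi$ in $\mathcal C$ has an induced subgraph that lies in $\mathcal C$, satisfies $\varphi$, and has fewer than $n$ vertices. Up to isomorphism there are finitely many such graphs, say $H_1,\dots,H_\ell$. Conversely, by preservation, every graph in $\mathcal C$ with an induced copy of some $H_i$ satisfies $\varphi$. So $\varphi$ is equivalent on $\mathcal C$ to the existential sentence "there is an induced copy of one of $H_1,\dots,H_\ell$". ∎

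## 5. By-products

Nothing in this section is needed for Theorem 1.

### Free variables

Theorem 1 also holds for formulas $\varphi(\bar x)$. Given $G\models\varphi(\bar a)$, expand $A$ by unary predicates $Q_i=\{a_i\}$, and replace $\varphi_F$ by the sentence
$$\exists\bar x\,\Big(\bigwedge_i Q_i(x_i)\wedge\varphi_F(\bar x)\Big).$$
By preservation it holds in $A+A[S]$, using the tuple $\bar a$ of the first summand. So it holds in $A[T]$, which forces $\bar a$ to lie in $T$ and gives $G[T]\models\varphi(\bar a)$. We conclude as before, using the finitely many small models with a distinguished tuple.

### Wide classes

A model of $\varphi$ is *minimal* if no proper induced substructure satisfies $\varphi$.

**Corollary 3.** *Let $\mathcal C$ be a hereditary class of structures with $A+A\in\mathcal C$ for all $A\in\mathcal C$, and let $\varphi$ be preserved under extensions on $\mathcal C$. Then there are $M$ and $R$, depending only on $\varphi$, such that every minimal model of $\varphi$ in $\mathcal C$ is a union of at most $M$ balls of radius $R$.*

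**Proof.** Let $A\in\mathcal C$ be a minimal model. Apply Lemma 2 to $\exists x\,(x=x)$ together with the basic local sentences of a Gaifman normal form of $\varphi$. The structure $A+A[S]$ lies in $\mathcal C$ and extends $A$, so it satisfies $\varphi$. Hence $A[T]\models\varphi$, and $T=A$ by minimality. ∎

A class is *wide* if, for all $r$ and $m$, every sufficiently large member has an $r$-independent set of size $m$. If $\mathcal C$ is also wide, Corollary 3 bounds the size of the minimal models. This recovers [1, Theorem 4.3].

### Bounded degree

For a fixed signature and a fixed degree bound $\Delta\ge3$, the bound on minimal models in [5] is five-fold exponential in the quantifier rank. That bound also covers modulo-counting quantifiers, which we do not treat.

**Corollary 4.** *In Corollary 3, fix the signature and suppose that all Gaifman graphs of members of $\mathcal C$ have degree at most a fixed $\Delta$. Then the minimal models of $\varphi$ in $\mathcal C$ have size at most four-fold exponential in the quantifier rank $q$ of $\varphi$.*

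**Proof.** Put $\rho=3^q$ and $e=(\Delta+1)^\rho+1$, so that all $\rho$-balls have fewer than $e$ elements. Hanf's theorem [2, Theorem 2.4.1] states that two structures of degree at most $\Delta$ agree on all sentences of rank at most $q$ if they agree on all the sentences

> "at least $h$ elements have a $\rho$-ball isomorphic to $\tau$".

Here $1\le h\le qe+1$, and $\tau$ ranges over the isomorphism types of $\rho$-balls with a distinguished centre and fewer than $e$ elements. There are $2^{e^{O(1)}}$ such sentences.

They differ from basic local sentences only in not requiring disjoint balls. The proof of Lemma 2 applies to them word for word: for $j\notin I$ both structures have at least $s_j$ witnesses, and for $i\in I$ they have the same witnesses. The resulting $M$ and $R$ are at most three-fold exponential in $q$. As in Corollary 3, a minimal model $A$ has $T=A$, so $|A|\le M(\Delta+1)^R$. ∎
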